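\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\title[Loss of regularity in a nonlocal free boundary problem]{Failure of $C^s$ regularity and the sharp exponent $2s-1$ in a nonlocal free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35R11, 35R35, 49Q05.}
\keywords{Fractional perimeter, optimal regularity, singular free boundaries.}

\begin{abstract}
We study the optimal regularity of minimizers of the $H^s$ energy plus the $\sigma$-perimeter of the positivity set. The natural candidate is $C^s$. We show that it fails for every $s\in(0,1)$: given $a>(2s-1)^+$, for $\sigma$ close to $1$ and in large dimension there is a nonnegative minimizer that is not $C^a$.

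Conversely, if $a<2s-1$, nonnegative minimizers are $C^a$ for $\sigma$ in a neighborhood of $1$ that does not depend on the dimension. Thus the best H\"older exponent valid for nonnegative minimizers in all dimensions tends to $(2s-1)^+$ as $\sigma\nearrow1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of minimizers in a free boundary problem whose bulk and interface energies are both nonlocal. For $s,\sigma\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^n$, Dipierro, Savin and Valdinoci \cite{DSV} introduced the functional
\begin{equation}\label{functional}
\mathcal F(u,E):=\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\Per_\sigma(E,\Omega).
\end{equation}
Here $u\ge0$ in $E$, $u\le0$ in $E^c$, and
$$\Per_\sigma(E,\Omega):=\frac12\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\sigma}}\,dx\,dy$$
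is the fractional perimeter of \cite{CRS}. A pair of finite energy is \emph{minimizing} in $\Omega$ if it has the least energy among the pairs that agree with it outside $\Omega$. It is \emph{one-phase} if moreover $u\ge0$ in $\R^n$. The cases $s=\sigma=1$, $s=1$ and $\sigma=1$ are treated in \cite{ACKS}, \cite{CSV} and \cite[Chapter 6]{Lom}, respectively.

Minimality is preserved by the rescaling
\begin{equation}\label{scaling}
u_r(x):=r^{-\gamma}u(rx),\qquad E_r:=E/r,\qquad \gamma:=s-\frac\sigma2 .
\end{equation}
Dipierro and Valdinoci \cite{DV} proved that one-phase minimizers are $C^\gamma$ when $\gamma>0$. Both \cite{DSV} and \cite{DV} ask for the optimal regularity, and whether the blow-up limits of $u$ must vanish.

There is an evident candidate for the first question. Near a smooth piece of the free boundary, a one-phase minimizer is comparable to the $s$-th power of the distance. The exponent $s$ is also optimal for the fractional Bernoulli problem \cite{CRSi}, which corresponds to $\sigma\searrow0$. For $s=\sigma=1$, minimizers are Lipschitz in every dimension \cite{ACKS}. Our main result shows that this candidate is wrong for every $s\in(0,1)$.

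\begin{theorem}[Failure of $C^s$ regularity]\label{FAIL}
Let $s\in(0,1)$ and $a>(2s-1)^+$. There is $\sigma_0<1$ with the following property. For every $\sigma\in(\sigma_0,1)$ and every $n\ge n_0(s,a,\sigma)$, there is a bounded one-phase minimizing pair $(u,E)$ in $B_1\subset\R^n$ such that, for some $c>0$ and all small $r$,
$$\inf_{B_r}u=0\qquad\text{and}\qquad\sup_{B_r}u\ge c\,r^a .$$
In particular, $u$ is not $C^{a'}$ near the origin for any $a'>a$.
\end{theorem}

The threshold $2s-1$ cannot be lowered.

\begin{theorem}[H\"older estimate in all dimensions]\label{HOLDER}
There is an absolute constant $c_*>0$ such that the following holds. Let $0<a<2s-1$ and
$$1-\sigma\le c_*(2s-1-a)^2.$$
Then, in every dimension, one-phase minimizing pairs in $B_1$ satisfy
$$\|u\|_{C^a(B_{1/2})}\le C(n,s,\sigma,a)\int_{\R^n}\frac{u(y)}{1+|y|^{n+2s}}\,dy .$$
\end{theorem}

Let $\alpha(s,\sigma)$ be the supremum of the exponents $a>0$ such that all one-phase minimizers, in all dimensions, are locally $C^a$. We set $\alpha(s,\sigma):=0$ if there is no such $a$. The two theorems give at once:

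\begin{corollary}[The sharp exponent]\label{LIMIT}
For every $s\in(0,1)$,
$$\lim_{\sigma\nearrow1}\alpha(s,\sigma)=(2s-1)^+ .$$
\end{corollary}

In particular, when $s\le1/2$ no positive H\"older exponent depends on $s$ alone. The reason is geometric. The set $E^c$ can pinch into a very thin cone around a hyperplane. The process generated by $(-\Delta)^s$ then jumps across $E^c$, and for $s>1/2$ the function $u$ resembles $|x_n|^{2s-1}$ rather than $(x_n)_+^s$. This effect disappears at $s=1$, where the two exponents agree.

Some questions remain open. We do not compute the optimal exponent for fixed $n$ and $\sigma$. Theorem~\ref{HOLDER} does not cover minimizers that change sign. We prove that blow-up limits vanish only in the range of Corollary~\ref{BLOW} below.

\section{Additional results}

Theorem~\ref{FAIL} rests on the construction of a singular free boundary with a nontrivial function $u$. We write $x=(x',x_n)$.

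\begin{theorem}[Pinched free boundaries]\label{PINCH}
Let $s,\omega\in(0,1)$. Let $\sigma$ be close to $1$, depending on $s$ and $\omega$, and let $n\ge n_0(s,\omega,\sigma)$. Then there is a bounded one-phase minimizing pair in $B_1$ such that $u>0$ in $E\cap B_1$ and $E\cap B_1=\{|x_n|>F(|x'|)\}\cap B_1$, where $F$ is nondecreasing and
$$(1-\sigma)^{2/3}\,\frac{r}{\sqrt{n-1}}\le F(r)\le 4\omega\,\frac{r}{\sqrt{n-1}}\qquad\text{for }r\in[0,1].$$
\end{theorem}

Theorem~\ref{HOLDER} also answers the question on blow-ups in a range that is independent of the dimension.

\begin{corollary}[Vanishing of blow-ups]\label{BLOW}
Let $s>1/2$ and $1-\sigma\le c_*(2s-1)^2/16$. If $(u,E)$ is a one-phase minimizing pair in $B_1$ and $0\in\partial E$, then $u_r\to0$ locally uniformly as $r\to0$. In particular, one-phase minimizing cones have $u\equiv0$.
\end{corollary}

The free boundaries in Theorem~\ref{PINCH} are modeled on the two-sheeted nonlocal Lawson cones of D\'avila, del Pino and Wei \cite{DDW}. These cones are stable for $n\ge8$ by \cite{GQWZ}, and other singular cones are now known to minimize $\Per_\sigma$ \cite{dPW,NP,Pal}. We use none of these results, and they would not suffice here. A positive function $u$ pushes on the free boundary, and a singularity need not survive a perturbation.

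Instead, we vary the exterior datum until the free boundary passes through the origin. The difficulty is that minimizers could jump across the origin as the datum varies. We exclude this with a uniqueness theorem, Proposition~\ref{UNIQUE}. In large dimension $|x'|^2/(n-1)$ behaves like a time variable, and information travels almost only inward. This gives a convexity which outweighs both the attraction between the two sheets and the effect of $u$.

The passage from high-dimensional elliptic problems to parabolic ones is a known idea; see \cite{Dav}. Our comparison with quadrics is a calibration in the sense of \cite{Cab}, and competitors obtained by cutting a set with a translate go back, in this setting, to \cite{SV}.

Section~\ref{S:prelim} collects known facts, and Section~\ref{S:holder} proves Theorem~\ref{HOLDER} and Corollary~\ref{BLOW}. Section~\ref{S:quadrics} develops the comparison with quadrics. In Section~\ref{S:aux} we apply it to a family of symmetric minimizers, whose uniqueness is the subject of Section~\ref{S:unique}. Theorems~\ref{PINCH} and~\ref{FAIL} are proved in Section~\ref{S:end}.

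\section{Preliminaries}\label{S:prelim}

We write
$$\En(v,w):=\iint_{\R^{2n}}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\,dx\,dy,\qquad \En(v):=\En(v,v).$$
The letter $Z$ denotes a standard Gaussian vector in $\R^n$, $G_\tau$ is the density of $\sqrt\tau Z$, and $\Phi$ is the standard normal distribution function. The letters $c_0,C_0$ denote absolute constants. The kernel
\begin{equation}\label{kernel}
K(z):=\int_0^\infty G_\tau(z)\,\tau^{-1-\sigma/2}\,d\tau
\end{equation}
is a positive multiple of $|z|^{-n-\sigma}$. We call $P$ the corresponding multiple of $\Per_\sigma(\cdot,\Omega)$.

If $Y_j$ is a spherical harmonic of degree $j$ and $0<a<2s$, then (see e.g.\ \cite{DKK})
\begin{equation}\label{mult}
\begin{gathered}
(-\Delta)^s(|x|^aY_j)=\mu_j|x|^{a-2s}Y_j,\\
\mu_j:=4^s\,\frac{\Gamma(\frac{j-a}2+s)\,\Gamma(\frac{n+j+a}2)}{\Gamma(\frac{j-a}2)\,\Gamma(\frac{n+j+a}2-s)}.
\end{gathered}
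\end{equation}
Taking $n=1$ and $j=0$, we see that $|x_n|^a$ is strictly $s$-subharmonic in $\{x_n\ne0\}$ if $a>2s-1$. It is $s$-harmonic there if $a=2s-1$.

We use the following known results.

\begin{itemize}
\item[(R1)] \cite[Theorems 4.1 and 5.1]{CRS}. Suppose that $\Per_\sigma(E,\Omega)$ does not decrease when $E$ is enlarged in $\Omega$. Then $E^c$ has positive lower density at each point of its support in $\Omega$. At each $y\in\partial E\cap\Omega$ touched by a ball contained in $E$,
$$\mathrm{p.v.}\int(\chi_{E^c}-\chi_E)(y+z)K(z)\,dz\ge0.$$
\item[(R2)] Half-spaces minimize $\Per_\sigma$. The boundary of a minimizer is smooth, with zero nonlocal mean curvature, near any point where it has a tangent ball or is a Lipschitz graph \cite{CRS,FV}.
\item[(R3)] \cite[Theorem 1.1 and Sections 2 and 4]{CG}; see also \cite{DSVV}. Suppose that $\Per_\sigma(E,B_1)\le\Per_\sigma(F,B_1)+\Lambda r^{n-\sigma+\nu}$, with $\nu>0$, whenever $E\Delta F$ lies in a ball of radius $r$ that is centered on $\partial E$ and contained in $B_1$. If $\partial E$ is flat enough in $B_1$, then it is $C^{1,\nu'}$ in $B_{1/2}$ for some $\nu'>0$, with uniform bounds. If such sets converge in $L^1_{\rm loc}$ and $\Lambda\to0$, then the limit is a minimizer and the boundaries converge locally uniformly.
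\item[(R4)] \cite{ROS}. Let $\partial U$ be $C^{1,\nu}$ in $B_1$. Let $v\ge0$ vanish in $B_1\setminus U$ and satisfy $(-\Delta)^sv\le1$ in $U\cap B_1$. If $v\le1$ in $B_1$ and $\int v\,(1+|y|)^{-n-2s}dy\le1$, then $v\le C\dist(\cdot,U^c)^s$ in $B_{1/2}$.
\end{itemize}

\section{Gaussian isoperimetry and proof of Theorem~\ref{HOLDER}}\label{S:holder}

Let $(u,E)$ be a one-phase minimizing pair in $B_1$. Let $S$ be the support of $\chi_{E^c}$ and $d:=\dist(\cdot,S)$. Since $u\ge0$, enlarging $E$ gives an admissible pair, so (R1) applies. The competitors $(u-\phi)^+$, with $\phi\ge0$, show that $u$ is $s$-subharmonic in $B_1$. Hence $u$ has a locally bounded, upper semicontinuous representative. By the density estimate and the mean value inequality, it vanishes on $S\cap B_1$. Also, $u$ is $s$-harmonic in $B_1\setminus S$.

Set $\Delta:=2s-1-a$. Let $\zeta_\tau$ be the reflecting Bessel process of dimension $2-2s$ started at $z\ge0$. Let $Z_0$ be a standard normal variable. Both are taken independent of each other and of $Z$.

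\begin{lemma}\label{step}
Let $D\ge0$ and $\rho:=\sqrt{D^2+z^2}>0$. If $\tau\le c_0\Delta^2\rho^2$, then
$$\Ex\Big[\Big(D+\sqrt\tau Z_0+\frac{\Delta\tau}{4\rho}\Big)^2+\zeta_\tau^2\Big]^{a/2}\le\rho^a-\frac{a\Delta}8\,\tau\rho^{a-2}.$$
\end{lemma}

\begin{proof}
By scaling we take $\rho=1$. Call $R$ the quantity in brackets. Then
$$\Ex(R-1)\le\Big(3-2s+\frac\Delta2\Big)\tau+\tau^2,\qquad \Ex(R-1)^2\ge4\tau,\qquad \Ex|R-1|^3\le C_0\tau^{3/2}.$$
For every $R\ge0$,
$$R^{a/2}\le1+\frac a2(R-1)-\frac a8(2-a)(R-1)^2+C_0a|R-1|^3 .$$
Hence $\Ex R^{a/2}\le1+\frac a2\tau\,(-\Delta/2+C_0\sqrt\tau)$.
\end{proof}

The next lemma shows that, at a suitable time, the distance from $S$ is dominated by a one-dimensional Brownian motion with a small drift.

\begin{lemma}\label{domination}
Let $x\notin S$ have a nearest point $y\in S\cap B_1$, and let $\rho>0$. If $c_*$ is small, there is $\tau\in(0,c_0\Delta^2\rho^2]$ such that $d(x+\sqrt\tau Z)$ is stochastically dominated by
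$$\Big(d(x)+\sqrt\tau Z_0+\frac{\Delta\tau}{4\rho}\Big)^+.$$
\end{lemma}

\begin{proof}
Define $\xi(\tau)$ by $\Phi(\xi(\tau))=\Pb(y+\sqrt\tau Z\in S)$. By (R1) and \eqref{kernel},
$$\int_0^\infty\big(2\Phi(\xi(\tau))-1\big)\tau^{-1-\sigma/2}\,d\tau\ge0.$$
Fubini's theorem applies because of the interior ball at $y$.

Put $T:=c_0\Delta^2\rho^2$. If $\xi(\tau)<-\Delta\sqrt\tau/(4\rho)$ on all of $(0,T]$, then the integral is at most $T^{-\sigma/2}\big(2/\sigma-c_0'\Delta^2/(1-\sigma)\big)$, with $c_0'>0$ absolute. This is negative for small $c_*$. So $\xi(\tau)\ge-\Delta\sqrt\tau/(4\rho)$ for some $\tau\le T$.

Among sets of given Gaussian measure, half-spaces lose the most measure under a translation, by the Neyman--Pearson lemma. They gain the least measure under an enlargement, by the Gaussian isoperimetric inequality \cite{Bor}. Therefore, for all $r\ge0$,
$$\Pb\big(d(x+\sqrt\tau Z)\le r\big)\ge\Phi\Big(\xi(\tau)+\frac{r-d(x)}{\sqrt\tau}\Big).\qedhere$$
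\end{proof}

\begin{proof}[Proof of Theorem~\ref{HOLDER}]
Divide $u$ by the integral in the statement; the properties listed above are unaffected. Then $M:=\sup_{B_{7/8}}u\le C$. By interior estimates, it suffices to prove that $u(x)\le C|x-x_0|^a$ in $B_{7/8}$ for each $x_0\in S\cap B_{3/4}$.

Take a smooth $\phi\ge0$ with $\phi(x)\le C|x-x_0|^2$ and $\phi=1$ outside $B_{1/16}(x_0)$. The function $w:=(u\chi_{B_{7/8}}-M\phi)^+$ is supported in $\overline{B_{13/16}}$, vanishes on $S$, and satisfies $(-\Delta)^sw\le C$ in $\R^n$. Let $\overline w(x,z)$ be its extension \cite{CS}. Let $\vartheta(z)$ be nondecreasing, smooth for $z>0$, equal to $z^{2s}$ on $[0,1]$, and constant on $[2,\infty)$.

For large $C_1$, the function $W:=\overline w+C_1\vartheta$ is bounded and upper semicontinuous. Its weighted Neumann derivative on $\{z=0\}$ is nonnegative, and $(\Delta_x+\partial_z^2+\frac{1-2s}z\partial_z)W\ge-C$. After mollifying in $x$, we obtain
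\begin{equation}\label{submean}
\Ex\,W(x+\sqrt\tau Z,\zeta_\tau)\ge W(x,z)-C\tau\qquad\text{for all }\tau>0 .
\end{equation}

We claim that $W\le\Lambda(d^2+z^2)^{a/2}$ for a large $\Lambda$ depending only on the data. Suppose not. For $\delta>0$ set $D:=(d-\delta)^+$ and $\rho:=\sqrt{D^2+z^2}$. The supremum of $W-\Lambda\rho^a$ is then bounded below by a positive constant independent of $\delta$.

Outside $B_{7/8}\times[0,\infty)$ we have $W\le Cz^a\le\Lambda\rho^a$. So the supremum is attained at some $(x,z)$ with $x\in B_{7/8}$. At this point $\rho\le(C/\Lambda)^{1/a}<1/32$. Moreover, $\rho>0$ for small $\delta$, because $\sup_{\{d\le\delta\}}w\to0$ as $\delta\to0$.

If $x\notin S$, Lemmas~\ref{domination} and~\ref{step} give $\tau>0$ such that
$$\Ex\,\rho^a(x+\sqrt\tau Z,\zeta_\tau)\le\rho^a-\frac{a\Delta}{10}\,\tau\rho^{a-2}.$$
If $x\in S$, then $D$ vanishes near $x$, and the same inequality follows from Lemma~\ref{step} for all small $\tau$. By \eqref{submean} and the maximality of $(x,z)$, we get $\Lambda a\Delta\rho^{a-2}\le10C$. This is false for large $\Lambda$.

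Thus $w\le\Lambda d^a$, which gives the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BLOW}]
Apply Theorem~\ref{HOLDER} with $a=\frac34(2s-1)$. Then $a>\gamma$, and $u(0)=0$.
\end{proof}

\section{Comparison with quadrics}\label{S:quadrics}

From now on $\sigma\ge3/4$, and
$$m:=n-1\ge2,\qquad t=t(x):=\frac{|x'|^2}m,\qquad\eta:=(1-\sigma)^{2/3}.$$
We also set $\|x\|:=\max\{|x'|/\sqrt m,\,|x_n|\}$ and $\langle r\rangle^\sigma:=|r|^\sigma\operatorname{sign}r$. For $\beta>0$ and a unit vector $e$, let
$$I(\beta,e):=\Ex\Big[\Big\langle\frac{|Z'|^2}m-\frac{Z_n^2}{\beta^2}\Big\rangle^{\sigma}|e\cdot Z|^{-\sigma}\Big].$$

\begin{lemma}\label{signs}
There is an absolute constant $A_0\ge1$ such that, for all $m$:
\begin{itemize}
\item[i)] if $\sigma$ is close to $1$, then $I(2\eta,e)\le-c_0\eta^{-2\sigma}$ for all $e$;
\item[ii)] if $\beta\le A_0$, $|e'|\le\beta/A_0$, and $\sigma$ is close to $1$ depending on $\beta$, then $I(\beta,e)\ge c_0/(1-\sigma)$.
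\end{itemize}
\end{lemma}

\begin{proof}
For $p,q\ge0$ we have $p^\sigma-2q^\sigma\le\langle p-q\rangle^\sigma\le2p^\sigma-q^\sigma$. Conditioning on $e\cdot Z$ gives
$$\frac{c_0}{1-\sigma}\le\Ex\frac{(|Z'|^2/m)^\sigma}{|e\cdot Z|^\sigma}\le\frac{C_0}{1-\sigma},\qquad
c_0\le\Ex\frac{|Z_n|^{2\sigma}}{|e\cdot Z|^\sigma}\le C_0\Big(1+\frac{|e'|^{2\sigma}}{1-\sigma}\Big).$$
Both claims follow, since $(1-\sigma)\eta^{-2\sigma}\to\infty$ as $\sigma\to1$.
\end{proof}

\begin{lemma}\label{calibration}
Let $Q=\pm\big(t-(x_n-y_1)^2/\beta^2\big)$, with $y_1\in\R$. Let $W$ be open, $q\in\R$ and $P(G)<\infty$. Assume that $Y:=G\cap W\cap\{Q>q\}$ lies in $\Omega$, at $\|\cdot\|$-distance at least $\delta$ from $W^c$. Assume also that, almost everywhere on $Y$,
$$|\nabla Q|\le\Lambda\qquad\text{and}\qquad\pm I(\beta,\nabla Q/|\nabla Q|)\ge I_0>0.$$
Then
$$P(G)-P(G\setminus Y)\ge\big(I_0\Lambda^{-\sigma}-C_0\delta^{-\sigma}\big)|Y| .$$
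\end{lemma}

\begin{proof}
Let $Q_2$ be the quadratic part of $Q$. The average of $\operatorname{sign}(Q(x+z)-Q(x))$ over $z=rZ$ and $z=-rZ$ equals $\operatorname{sign}Q_2(Z)$ if $r|Q_2(Z)|>|\nabla Q(x)\cdot Z|$. It equals $0$ if the reverse inequality holds. By \eqref{kernel},
$$\mathrm{p.v.}\int\operatorname{sign}\big(Q(x+z)-Q(x)\big)K(z)\,dz=\pm\frac2\sigma|\nabla Q|^{-\sigma}I\big(\beta,\nabla Q/|\nabla Q|\big).$$
The truncated integrals are bounded by a multiple of $|\nabla Q|^{-\sigma}$, which is locally integrable. Since $\Pb(\|\sqrt\tau Z\|>\delta)\le2\tau/\delta^2$, we also have $\int_{\|z\|>\delta}K\le C_0\delta^{-\sigma}$.

For $x\in Y$, put $\zeta(x,y):=1$ if $y\in W$ and $Q(y)>Q(x)$, and $\zeta(x,y):=-1$ otherwise. Then $\zeta$ is antisymmetric a.e.\ on $Y\times Y$, and it equals $-1$ on $Y\times(G\setminus Y)$. Hence, for $r>0$,
$$\int_Y\int_{|x-y|>r}\zeta K\le\int_Y\int_{|x-y|>r}(\chi_{G^c}-\chi_{G\setminus Y})(y)\,K(x-y)\,dy\,dx.$$
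As $r\to0$, the right-hand side tends to $P(G)-P(G\setminus Y)$.
\end{proof}

\section{A family of symmetric minimizers}\label{S:aux}

Fix $s$ and $\omega$. We choose first $\sigma$ close to $1$, then $n$ large, and finally an amplitude $\eps>0$ small. The constants $c_\sigma,C_\sigma$ are independent of $n$. The constants $c,C$ may depend on $n$. None of them depends on $\eps$ or on the parameter $H$ below.

Set $A:=50A_0$, $L:=A+2$, and
$$\Omega:=\{t<1,\ |x_n|<L\},\qquad O:=\{t<\tfrac12,\ |x_n|<L\},\qquad\varphi:=(\tfrac12-t)_+^s .$$
Recall that $(-\Delta)^s\varphi$ is a positive constant in $\{t<\frac12\}$. For $H\in[0,A+1]$, let $\mathcal A_H$ be the class of sets that contain $\{|x_n|>H\}$ and coincide with it in $\{t\ge1\}$.

For $E\in\mathcal A_H$, let $u_E$ minimize the first term of \eqref{functional} among the functions that equal $\eps\varphi$ outside $O$ and vanish on $E^c$. Call $\mathcal D(E)$ the minimum. Then $\mathcal D$ is nonincreasing in $E$, and
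\begin{equation}\label{basic}
0\le u_E\le\eps\varphi,\qquad0\le\mathcal D(E)\le C\eps^2 .
\end{equation}
Moreover, $u_E$ is $s$-subharmonic in $\{|x_n|<L\}$, and $\En(u_E,\phi)=0$ for every $\phi\in H^s(\R^n)$ that vanishes outside $E\cap O$. We minimize
$$J(E):=\mathcal D(E)+\Per_\sigma(E,\Omega)\qquad\text{over }\mathcal A_H.$$

\begin{lemma}\label{extremal}
$J$ has a smallest and a largest minimizer in $\mathcal A_H$. Each has the form $E_f:=\{|x_n|>f(t)\}$, with $f$ nondecreasing and right continuous, and $f=H$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
By the direct method, the set of minimizers is nonempty and compact in $L^1(\Omega)$. Taking maxima and minima of functions gives
$$J(E\cup F)+J(E\cap F)\le J(E)+J(F).$$
So the minimizers form a lattice, and there are extremal ones.

We polarize $(u_E,\chi_E)$ in two ways. Across a hyperplane parallel to the $x_n$-axis, we move the larger values to the side of the axis. Across a horizontal hyperplane, we move them away from $\{x_n=0\}$. By \eqref{basic}, both operations preserve the constraints. They preserve $|E\cap\Omega|$, and by the two-point inequality they do not increase either energy. A minimizer with the same volume as an extremal one coincides with it. Hence the extremal minimizers are invariant under all these polarizations, which gives the stated form; see \cite{BS}.
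\end{proof}

In the rest of this section $E=E_f$ is one of the two extremal minimizers, $u:=u_E$, and $S$ is the closure of $\{|x_n|<f(t)\}$.

\begin{lemma}[Nondegeneracy]\label{nondeg}
If $0<t_0\le2$ and $f(t_0)\le\eta\sqrt{t_0}$, then $f=0$ on $(0,t_0/4)$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{calibration} with $G=E^c$, $Q=x_n^2/(2\eta)^2-t$, $W=\{t<t_0\}$ and $q=-t_0/4$. On $Y$ we have $t\le t_0/2$ and $|\nabla Q|\le C_0\sqrt{t_0}/\eta$. By Lemma~\ref{signs} i),
$$P(E)-P(E\cup Y)\ge(c_0\eta^{-\sigma}-C_0)\,t_0^{-\sigma/2}|Y|.$$
The left-hand side is nonpositive by minimality. So $|Y|=0$, and $Y$ contains $E^c\cap\{t<t_0/4\}$.
\end{proof}

We next show that $u$ is subcritical for the scaling \eqref{scaling}. The case $s=1/2$ requires a special barrier.

\begin{lemma}\label{barrier}
Let $s\ge1/2$. There is a continuous function $V\ge0$, homogeneous of some degree $b_1\in(\gamma,s)$, with the following properties. It is smooth and $s$-superharmonic at the points of $\mathcal C:=\{|x_n|\ge\eta\sqrt t\}\setminus\{0\}$, and $V\ge|x_n|^{b_1}/2$ where $|x|\le\sqrt n|x_n|$.
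\end{lemma}

\begin{proof}
If $s>1/2$, take $V=|x_n|^{2s-1}$. If $s=1/2$, take $b_1=1-\sigma$ and $V=V_0^+$, where
$$V_0:=|x_n|^{b_1}-\tfrac12\big(|x|/\sqrt n\big)^{b_1}.$$
By homogeneity, we consider $x\in\mathcal C$ with $|x|=\sqrt n$. Then $|x_n|\ge\eta/2$, and so $V_0(x)>0$ for $\sigma$ close to $1$. By \eqref{mult},
$$(-\Delta)^{1/2}V_0(x)\ge c_0b_1-b_1\tan(\pi b_1/2)\,|x_n|^{b_1-1}\ge c_0b_1-C_0b_1^{4/3}.$$
Passing from $V_0$ to $V$ subtracts $C_0\int_0^\infty\Ex\,V_0^-(x+\sqrt\tau Z)\,\tau^{-3/2}d\tau$.

Put $\theta:=2^{-1/b_1}$. The function $V_0^-(y)$ is at most $(|y|/\sqrt n)^{b_1}$, and it vanishes unless $|y_n|<2\theta|y'|/\sqrt n$. For $y=x+\sqrt\tau Z$, this event has probability at most $C_0\theta\sqrt{1+1/\tau}$, by the independence of $Z'$ and $Z_n$. For $\tau\le1$ its probability is also at most $C_0\tau^2\eta^{-4}$, by fourth moments. We use the Cauchy--Schwarz inequality and split the integral at $\tau=\sqrt\theta$. The subtracted term is then at most $C_0\theta^{1/8}\eta^{-2}=o(b_1)$.
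\end{proof}

\begin{lemma}[Growth and almost minimality]\label{growth}
There is $b\in[0,s)$, with $b>\gamma$, such that the following holds. Let $\kappa>0$, $x_0\in S\cap\overline\Omega$ and $R>0$, with $R+|x_{0,n}|\ge\kappa|x_0'|$. Then
\begin{equation}\label{ugrowth}
u\le C_\kappa\,\eps R^b\qquad\text{in }B_R(x_0).
\end{equation}
If $E\Delta F\subset B_R(x_0)\cap\Omega$, then
\begin{equation}\label{almost}
P(E)\le P(F)+C_\kappa\,\eps^2R^{\,n-\sigma+2(b-\gamma)}.
\end{equation}
\end{lemma}

\begin{proof}
If $s<1/2$, we take $\sigma>2s$ and $b=0$, and \eqref{ugrowth} follows from \eqref{basic}.

Let $s\ge1/2$ and $\lambda>|x_0|$; we may assume that $\lambda$ is bounded. Since $f(\lambda^2)>0$, Lemma~\ref{nondeg} gives $E\cap O\subset\mathcal C\cup B_{C_1\lambda}$. Let $\chi$ be a cutoff function, equal to $1$ on $B_{2C_1}$ and supported in $B_{3C_1}$. Set
$$\widetilde V:=(1-\chi)V+M(1+|x|^2)^{s-n/2}.$$
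The fractional Laplacian of the first term is bounded on $(\mathcal C\cup B_{C_1})\cap B_{4C_1}$, and it is nonnegative on $\mathcal C\setminus B_{4C_1}$. The second term is strictly $s$-superharmonic. So $\widetilde V$ is a supersolution in $\mathcal C\cup B_{C_1}$ for large $M$. Comparing $u$ with $C\eps\lambda^{b_1}\widetilde V(x/\lambda)$ in $E\cap O$, we find
\begin{equation}\label{outer}
u(x)\le C\eps(|x_0|+|x|)^{b_1}.
\end{equation}

It remains to consider $R\le c|x_0|$. Then $|x_{0,n}|\ge c|x_0|$. By the monotonicity of $f$, in $B_{c|x_0|}(x_0)$ the set $S$ contains a right-angled wedge whose edge passes through $x_0$.

In the plane, $U(X):=(|X|+X_1)^{s-1/2}$ is $s$-harmonic off the negative $X_1$-axis. Indeed, its extension is $(\sqrt{|X|^2+z^2}+X_1)^{s-1/2}$. Place this half-axis on the bisector of the wedge. Multiply $U$ by an angular cutoff that vanishes near the bisector and equals $1$ near the closed complement of the wedge. The product is strictly $s$-superharmonic on that complement, away from the edge. This remains true after multiplication by $|X|^\nu$, for a small $\nu=\nu(s)>0$. We obtain a barrier of degree $b_2:=s-\frac12+\nu$.

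Rescale by $|x_0|$, and localize by subtracting a smooth function that vanishes quadratically at $x_0$, as in Section~\ref{S:holder}. The strict barrier absorbs the bounded error, and \eqref{outer} gives
$$u\le C\eps|x_0|^{b_1}(R/|x_0|)^{b_2}\qquad\text{in }B_R(x_0).$$
This proves \eqref{ugrowth} with $b:=\min\{b_1,b_2\}$, which exceeds $\gamma$ for $\sigma$ close to $1$.

To prove \eqref{almost}, we may replace $F$ by $F\cup\{|x_n|>H\}\in\mathcal A_H$. This does not increase $P$, by submodularity and the minimality of half-spaces. If $R>1/8$, we conclude by \eqref{basic}. Otherwise, let $\chi$ be a standard cutoff between $B_R(x_0)$ and $B_{2R}(x_0)$. Since $\En(u,\chi^2u)=0$ and $b<s$, the bound \eqref{ugrowth} at all radii larger than $R$ gives
\begin{equation}\label{cacc}
\En(\chi u)=\iint\frac{u(x)u(y)(\chi(x)-\chi(y))^2}{|x-y|^{n+2s}}\,dx\,dy\le C\eps^2R^{\,n-2s+2b}.
\end{equation}
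The competitor $(1-\chi)u$ shows that $\mathcal D(F)\le\mathcal D(E)+\En(\chi u)$.
\end{proof}

\begin{lemma}[A modulus independent of the dimension]\label{modulus}
For all $t_0\ge0$ and $h\ge t_0/m$,
$$f(t_0+h)\le f(t_0)+A\sqrt h.$$
\end{lemma}

\begin{proof}
First let $0<t_0/m\le h\le t_0$, and suppose that $f(t_0+h)>f(t_0)+10A_0\sqrt h$. Put $y_1:=f(t_0)+5A_0\sqrt h$. Use Lemma~\ref{calibration} with
$$G=E,\quad Q=t-\frac{(x_n-y_1)^2}{A_0^2},\quad W=\{|x_n-y_1|<5A_0\sqrt h\},\quad q=t_0-h.$$
On $Y$ we have $t\le t_0+h$. Therefore $|x_n-y_1|\le A_0\sqrt{2h}$ and $|\nabla Q|\le C_0\sqrt h$ there. By Lemma~\ref{signs} ii),
$$P(E)-P(E\setminus Y)\ge h^{-\sigma/2}|Y|.$$
The set $Y$ contains $\{t_0-h/2<t<t_0,\ |x_n-y_1|<\sqrt h/2\}$, so $|Y|\ge ch^{n/2}$. It is contained in a ball of radius $C\sqrt h$ centered on $S\cap\overline\Omega$. For small $\eps$, this contradicts \eqref{almost}.

The case $h>t_0>0$ follows by summing over dyadic intervals, and the case $t_0=0$ by right continuity.
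\end{proof}

\begin{lemma}[Thinness]\label{thin}
If $f(0)=0$ and $f>0$ on $(0,\infty)$, then $f(t)\le4\omega\sqrt t$ on $[0,1]$.
\end{lemma}

\begin{proof}
We already know that $\eta\sqrt t\le f(t)\le A\sqrt t$ on $[0,1]$. Suppose that $f(t_0)>4\omega\sqrt{t_0}$. Use Lemma~\ref{calibration} with $G=E$, $Q=t-x_n^2/\omega^2$, $W=\{t<4t_0\}$ and $q=-t_0$.

On $Y$ we have $x_n^2<5\omega^2t_0$, hence $t\le t_0$ and $|\nabla Q|\le C_0\sqrt{t_0}/\omega$. Also $|x_n|\ge\eta\sqrt t$ on $Y$. So the direction $e$ of $\nabla Q$ satisfies $|e'|\le\omega^2/(\eta\sqrt m)\le\omega/A_0$ for large $m$. Lemma~\ref{signs} ii) gives
$$P(E)-P(E\setminus Y)\ge t_0^{-\sigma/2}|Y|.$$
Since $\{A\sqrt t<|x_n|<\omega\sqrt{t_0}\}\subset Y\subset B_{C\sqrt{t_0}}$, this contradicts \eqref{almost} at $x_0=0$.
\end{proof}

From now on $\kappa:=\eta/(6\sqrt n)$.

\begin{lemma}[Regularity of the sheets]\label{regular}
Let $x_0\in\partial E$, with $t(x_0)\le3/4$ and $x_{0,n}\ge\kappa|x_0|>0$. In $B_{c|x_0|}(x_0)$, the set $\partial E$ is the graph of a function of $x'$. After rescaling by $|x_0|$, this function has $C^{1,\nu}$ norm at most $C$, for some $\nu>0$.
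\end{lemma}

\begin{proof}
Suppose that the statement fails along a sequence with $\eps\to0$, $c\to0$ and $C\to\infty$. Rescale by $|x_0|$. By \eqref{almost} and (R3), a subsequence converges to a set $E_{f_\infty}$ that minimizes $\Per_\sigma$ near the limit point $x_\infty\in\partial E_{f_\infty}$. The function $f_\infty$ is nondecreasing, and it is finite by Lemma~\ref{modulus}.

If $x_\infty'\ne0$, monotonicity makes the boundary a Lipschitz graph in a diagonal direction. If $x_\infty'=0$, it has a tangent ball. In both cases it is smooth near $x_\infty$, by (R2).

We claim that $e_n$ is not tangent at $x_\infty$. The measure $\pi:=\partial_n\chi_{E_{f_\infty}}$ is odd in $x_n$, and it is nonnegative and nonzero in $\{x_n>0\}$. If $e_n$ were tangent, we could differentiate the equation of zero nonlocal mean curvature in this direction, as in \cite[Section 2]{CFMN}. With $\bar y:=(y',-y_n)$, this would give
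$$0=\int K(x_\infty-y)\,d\pi(y)=\int_{\{y_n>0\}}\big(K(x_\infty-y)-K(x_\infty-\bar y)\big)\,d\pi(y)>0 .$$

Thus the approximating boundaries are as flat as we wish in a fixed small ball, in a direction that is not horizontal. By (R3) they are uniformly $C^{1,\nu}$ there, and their normals converge. This is a contradiction.
\end{proof}

\section{Uniqueness of minimizers that reach the origin}\label{S:unique}

Fix $H$. Let $E_f\subset E_g$ be the two extremal minimizers, so that $g\le f$.

\begin{prop}\label{UNIQUE}
If $f>0$ on $(0,\infty)$, then $f=g$.
\end{prop}

We regard $f$ and $g$ also as functions of $x'\in\R^m$. Put
$$\psi:=f-g,\qquad\ell:=f(0)+\sqrt t,\qquad d\varpi:=\ell^{-1-\sigma}dx',\qquad N:=\sup_{k>0}k^2\varpi\{\psi>k\}.$$
By Lemmas~\ref{nondeg} and~\ref{modulus},
\begin{equation}\label{comparable}
f\ge\eta\sqrt t\quad\text{and}\quad c_\sigma\ell\le f\le A\ell\qquad\text{for }t\le1 .
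\end{equation}
Since $\psi=0$ for $t\ge1$, the number $N$ is finite. Suppose that $N>0$, and fix $k>0$ such that
\begin{equation}\label{level}
\varpi\{\psi>2k\}\ge\frac N{8k^2}.
\end{equation}
Let $p:=(\psi-k)^+$ and $q:=\min\{\psi,k\}$, and define
$$f_1:=g+q=\min\{f,g+k\},\qquad f_2:=g+p=\max\{g,f-k\}.$$
The sets $E_{f_1}$ and $E_{f_2}$ belong to $\mathcal A_H$. We estimate the change of each energy under this exchange.

\begin{lemma}\label{gain}
If $n$ is large, then $P(E_{f_1})+P(E_{f_2})-P(E_f)-P(E_g)\le-N$.
\end{lemma}

\begin{proof}
In this proof $x,y$ are points of $\R^m$. We write $\delta f:=f(x)-f(y)$ and $\Sigma f:=f(x)+f(y)$. Let $\mathcal G_\tau$ and $G'_\tau$ be the Gaussian densities of variance $\tau$ on $\R$ and on $\R^m$. Let $\Psi(r):=\Ex|r+\sqrt\tau Z_0|$, so that $\Psi''=2\mathcal G_\tau$.

Integrate \eqref{kernel} in the two vertical variables and symmetrize in $x,y$. The interaction between $E_f$ and its complement then has density $\Psi(\delta f)+\Sigma f-\Psi(\Sigma f)$ with respect to
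$$d\Xi:=G'_\tau(x-y)\,\tau^{-1-\sigma/2}\,dx\,dy\,d\tau.$$
Hence the quantity to be estimated equals $I_+-I_-$, where
\begin{align*}
I_+&:=\int d\Xi\int_0^{\Sigma p}\!\!\int_0^{\Sigma q}2\mathcal G_\tau(\Sigma g+r+r')\,dr'\,dr,\\
I_-&:=\int d\Xi\int_0^{\delta p}\!\!\int_0^{\delta q}2\mathcal G_\tau(\delta g+r+r')\,dr'\,dr .
\end{align*}
The integrand of $I_-$ is nonnegative, because $\delta p\,\delta q\ge0$.

\emph{Upper bound for $I_+$.} We have $\Sigma q\le2k$, and $\mathcal G_\tau$ decreases on $(0,\infty)$. Splitting the range of $r$ into intervals of lengths $p(x)$ and $p(y)$, we get
$$I_+\le C_\sigma\int_{\R^m}\int_0^{p}\!\int_0^{2k}(g+r+r')^{-1-\sigma}\,dr'\,dr\,dx.$$
The inner double integral vanishes where $\psi\le k$. It is at most $C_\sigma kp\,\ell^{-1-\sigma}$ where $g\ge f/2$. It is at most $C_\sigma k^{1-\sigma}$ where $g<f/2$, and there $\psi\ge c_\sigma\ell$. By the definition of $N$,
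\begin{equation}\label{loss}
I_+\le C_\sigma k^{1-\sigma}\int_{\{\psi>k\}}\psi^{1+\sigma}\,d\varpi\le C_\sigma N .
\end{equation}

\emph{An outward transition kernel.} For $h\in(0,1/4)$ and $X\subset\R^m$, set
$$\Pi_h(x,X):=\frac1{\log2}\int_{h\ell(x)^2}^{2h\ell(x)^2}\int_XG'_\tau(x-y)\,\chi_{\{0\le t(y)-t(x)\le2\tau\}}\,dy\,\frac{d\tau}\tau .$$
The variable $t(x+\sqrt\tau Z')-t(x)$ has mean $\tau$ and variance $(4t\tau+2\tau^2)/m$. On the support of $\Pi_h$ we have $\ell(x)\le\ell(y)\le2\ell(x)$. Chebyshev's inequality, applied first from $x$ and then from $y$, gives
\begin{equation}\label{outward}
\Pi_h(x,\R^m)\ge1-\frac{C_0}{hm},\qquad\int\Pi_h(x,X)\,d\varpi(x)\le\frac{C_0}{hm}\,\varpi(X).
\end{equation}
Indeed, seen from $y$, the event $t(x)\le t(y)$ is a deviation of at least $\tau$ from the mean.

\emph{Lower bound for $I_-$.} Let $X:=\{\psi>2k\}$ and $X':=\{\psi>k/2\}$. By \eqref{level}, $\varpi(X')\le32\varpi(X)$. We fix a small $h$ and then take $m$ large.

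First consider $X_1:=X\cap\{k>\sqrt h\,\ell\}$, and put $h':=h/(4A^2)$. Let $x\in X_1$, and let $y$ be in the support of $\Pi_{h'}(x,\cdot)$. Lemma~\ref{modulus} gives $g(y)\le g(x)+k$, while $f(y)\ge f(x)$. So $y\in X'$, and \eqref{outward} yields $\varpi(X_1)\le\varpi(X)/4$ for large $m$. By \eqref{outward} again,
$$\int_{X\setminus X_1}\Pi_h(x,\R^m\setminus X')\,d\varpi(x)\ge\frac12\varpi(X).$$
For the triples $(x,y,\tau)$ counted here we have
$$\delta p\ge k,\qquad\delta q\ge k/2,\qquad k\le\sqrt\tau,\qquad|\delta g|\le A\sqrt{2\tau},$$
the last by Lemma~\ref{modulus}. So the inner double integral in $I_-$ is at least $c_0k^2/\sqrt\tau$. Since $\tau$ is comparable to $h\ell^2$,
$$I_-\ge c_0h^{-(1+\sigma)/2}k^2\varpi(X)\ge c_0h^{-(1+\sigma)/2}N/8 .$$
For $h$ small, depending only on $\sigma$, this exceeds the bound in \eqref{loss} by at least $N$.
\end{proof}

\begin{lemma}\label{cost}
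$\mathcal D(E_{f_1})+\mathcal D(E_{f_2})-\mathcal D(E_f)-\mathcal D(E_g)\le C\eps^2N$.
\end{lemma}

\begin{proof}
If $\psi\le k$ on $\{t<1/2\}$, the left-hand side is zero. So we assume that $\psi(t_*)>k$ for some $t_*<1/2$. Let $u:=u_{E_f}$ and $v:=u_{E_g}$. Both are even in $x_n$, and $u\le v$.

\emph{Step 1: the size of the core.} Define
$$\lambda_1:=\sup\{f(t):g(t)<f(t)/2\},$$
with $\lambda_1:=0$ if the set is empty. Let $\lambda_2:=2k$ if $f(0)<2k$, and $\lambda_2:=0$ otherwise. Put $\lambda:=\max\{\lambda_1,\lambda_2\}$. If $\lambda>0$, then $\lambda\ge2k$. We claim that
\begin{equation}\label{core}
\lambda^{n-\sigma}\le CN .
\end{equation}

If $g(t)<f(t)/2$, then Lemma~\ref{modulus} and \eqref{comparable} give $\psi\ge f(t)/4$ on $[t,t+c_\sigma\ell(t)^2]$. Hence $N\ge cf(t)^{n-\sigma}$, which bounds $\lambda_1$.

Now let $f(0)<2k$. If $g(t_*)<f(t_*)/2$, then $k\le\lambda_1$ and we are done. Otherwise Lemma~\ref{regular} applies to both sheets over $r_*:=\sqrt{mt_*}$. It shows that $\psi>k/2$ for $r_*<|x'|<r_*+ck$. On this shell $\ell\le C(r_*+k)$, so
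$$N\ge ck^3(r_*+k)^{m-2-\sigma}\ge ck^{n-\sigma}.$$
This proves \eqref{core}.

\emph{Step 2: removing the core.} Choose $R=C\lambda$ so that, when $\lambda>0$, the ball $B_R$ contains $\{\sqrt t\le2\lambda/\eta,\ |x_n|\le2\lambda\}$. If $R>1/8$, the lemma follows from \eqref{basic} and \eqref{core}. So assume that $R\le1/8$.

By the definition of $\lambda$ and \eqref{comparable}, outside $B_R$ we have
\begin{equation}\label{separated}
|x_n|\ge2k\ \text{ in }E_f,\qquad|x_n|\ge k\ \text{ in }E_g,\qquad|x_n|\ge2\kappa|x|\ \text{ in }E_g\cap\{t\le1\}.
\end{equation}
Also, the closure of $\{|x_n|<g\}$ meets $\overline{B_R}$, which we read as $\{0\}$ when $\lambda=0$. So \eqref{ugrowth} gives $v\le C\eps(\lambda+|x|)^b$.

Let $\chi$ be a radial cutoff between $B_R$ and $B_{2R}$, with $\chi=0$ if $\lambda=0$. Set
$$u_0:=\chi u,\qquad\hat u:=u-u_0,\qquad v_0:=\chi v,\qquad\hat v:=v-v_0.$$
By the computation in \eqref{cacc} and by \eqref{core},
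\begin{equation}\label{corecost}
\En(u_0)+\En(v_0)\le C\eps^2N .
\end{equation}

\emph{Step 3: the competitors.} For a function $\phi$ that is even in $x_n$, let $T\phi(x):=\phi(x',|x_n|+k)$. Let $T^*\phi(x):=\phi(x',|x_n|-k)$ for $|x_n|>k$, and $T^*\phi(x):=0$ otherwise. By \eqref{separated}, $T^*T\hat u=\hat u$.

Put $\widetilde E:=\{|x_n|>f-k\}$, and let $\widetilde S$ be the closure of $\{|x_n|<f-k\}$. Let
$$F:=C_2\,k\eps\,|x|^{b-2s-1},$$
with $C_2$ to be fixed below. Choose $R_0$ with $\Omega\subset B_{R_0/2}$. Let $z$ minimize $\En(z)-2\int Fz$ among the functions in $H^s(\R^n)$ that vanish outside $\widetilde E\cap B_{R_0}$. This is well posed for large $n$, by Hardy's inequality.

The function $z$ is even and nonnegative. Testing with $(z-\phi)^+$, where $\phi\ge0$, shows that
\begin{equation}\label{measure}
\En(z,\phi)=\int F\phi-\int\phi\,d\mu
\end{equation}
for $\phi$ compactly supported in $B_{R_0}$, where $\mu\ge0$ is a measure supported in $\widetilde S$. Comparison with the Riesz potential of $F$ gives $z\le Ck\eps|x|^{b-1}$.

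Define
$$w:=(\hat v-T\hat u-z)^+ .$$
It vanishes outside $(E_g\cap O)\setminus B_R$. It also vanishes for $|x_n|\ge L-k$, where $T\hat u=\eps\varphi$. Therefore $\hat u+T^*w$ is admissible for $\mathcal D(E_{f_1})$, and $\hat v-w=\min\{\hat v,T\hat u+z\}$ is admissible for $\mathcal D(E_{f_2})$.

The map $T^*$ translates the upper and the lower half of a function separately. So it only changes the interaction between the two halves. For $\phi=T\hat u$ or $\phi=w$, we obtain
$$\En(T^*\phi,T^*w)=\En(\phi,w)+\mathcal B(\phi,w),$$
where
$$\mathcal B(\phi,w):=4\iint_{\{x_n,y_n>0\}}w(x)\phi(y)\big(|x-\bar y|^{-n-2s}-|x-\bar y+2ke_n|^{-n-2s}\big)\,dx\,dy .$$
For $x$ in the support of $w$, \eqref{separated} gives $|x-\bar y|\ge c(|x|+|y|)$. For such $x$, we also have $(2T\hat u+w)(y)\le C\eps(|x|+|y|)^b$. These constants do not depend on $C_2$. So we can fix $C_2$ in such a way that
$$\mathcal B(2T\hat u+w,w)\le\int Fw .$$

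Recall that $\En(u,u_0)=\En(v,v_0)=\En(v,w)=0$. Hence replacing $u$ by $\hat u+T^*w$ changes the energy by
$$\En(u_0)+2\En(T\hat u,w)+\En(w)+\mathcal B(2T\hat u+w,w),$$
and replacing $v$ by $\hat v-w$ changes it by
$$\En(v_0)+2\En(v_0,w)+\En(w).$$
Moreover,
$$\En(w)\le\En(\hat v-T\hat u-z,w)=-\En(v_0+T\hat u+z,w).$$
We add the two changes and use \eqref{corecost} and \eqref{measure}. The left-hand side in the lemma is then at most
\begin{equation}\label{reduced}
C\eps^2N-2\En(z,w)+\int Fw\le C\eps^2N+2\int w\,d\mu .
\end{equation}
Here $w$ is identified with its quasicontinuous representative.

\emph{Step 4: the last integral.} Let $x\in\widetilde S\cap\operatorname{supp}w$, and let $d$ be the distance from $E_g^c$. By \eqref{separated} and Lemma~\ref{regular}, both $\partial E_g$ and $\partial\widetilde E$ are uniformly $C^{1,\nu}$ at scale $|x|$ near $x$. The second is a vertical translate of $\partial E_f$ there. By (R4), for $y\in B_{c|x|}(x)$,
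$$v(y)\le C\eps|x|^{b-s}d(y)^s,\qquad z(y)\le Ck\eps|x|^{b-1-s}|y-x|^s .$$
Testing \eqref{measure} with a cutoff function, we deduce that
$$\mu(B_r(x))\le Ck\eps|x|^{b-1-s}r^{n-s}\qquad\text{for }r\le c|x|.$$

Since $w\le v$, the points with $d(x)=0$ do not contribute to the integral. Cover the other points by balls $B_i=B_{r_i}(x_i)$ with bounded overlap, where $r_i=c\,d(x_i)$. Note that $d(x_i)\le2|x_i|$. By the monotonicity of $f$, we have $|B_i\cap\widetilde S|\ge cr_i^n$. Up to a null set, $B_i\cap\widetilde S$ lies in $\{g<|y_n|<f-k\}$, whose vertical sections have length $2p$.

On $B_i$ we have $\ell\le C|x_i|$. Indeed, either $f(0)\le\lambda_1\le|x_i|$, or $g\ge f/2\ge f(0)/2$ everywhere. Since $2b-2s>-\sigma$ and the points $x_i$ are bounded,
$$\int w\,d\mu\le Ck\eps^2\sum_i|x_i|^{2b-2s-1}r_i^n\le C\eps^2k\int p\,d\varpi .$$
Finally, $k\int p\,d\varpi=k\int_k^\infty\varpi\{\psi>r\}\,dr\le N$. Together with \eqref{reduced}, this proves the lemma.
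\end{proof}

\begin{proof}[Proof of Proposition~\ref{UNIQUE}]
If $N>0$, Lemmas~\ref{gain} and~\ref{cost} give
$$J(E_{f_1})+J(E_{f_2})-J(E_f)-J(E_g)\le(-c+C\eps^2)N<0$$
for small $\eps$. This contradicts minimality. So $N=0$, and $f=g$ by right continuity.
\end{proof}

\section{Choice of the datum and proof of Theorems~\ref{PINCH} and~\ref{FAIL}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{PINCH}]
Let $g_H\le f_H$ be the extremal profiles for the datum $H$.

We first note that if $H_j\to H$, then every limit of minimizers in $\mathcal A_{H_j}$ is a minimizer in $\mathcal A_H$. Indeed, $J$ is lower semicontinuous. Also, given $F\in\mathcal A_H$, the set
$$F_j:=\big(F\cup\{|x_n|>H_j\}\big)\setminus\{t\ge1,\ |x_n|\le H_j\}$$
belongs to $\mathcal A_{H_j}$ and satisfies $\mathcal D(F_j)\le\mathcal D(F)$. Moreover $P(F_j)\le P(F)+o(1)$, because the perimeter of a thin layer tends to zero.

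Consider the subsets of $[0,A+1]$ defined by
$$\mathcal H_+:=\{H:f_H>0\text{ on }(0,\infty)\},\qquad\mathcal H_0:=\{H:g_H(0)=0\}.$$
By Lemmas~\ref{nondeg} and~\ref{modulus}, these conditions are equivalent to $f_H\ge\eta\sqrt t$ and to $g_H\le A\sqrt t$ on $[0,1]$, respectively. By the previous paragraph and extremality, both sets are closed. They cover $[0,A+1]$, because $g_H\le f_H$. Also $0\in\mathcal H_0$, and $A+1\in\mathcal H_+$ by Lemma~\ref{modulus}. By connectedness, they have a common point $H$.

For this $H$, Proposition~\ref{UNIQUE} gives $f_H=g_H=:f$. Then Lemma~\ref{thin} gives
$$\eta\sqrt t\le f(t)\le4\omega\sqrt t\qquad\text{on }[0,1].$$
Let $E:=E_f$ and $u:=u_E$. By the strong maximum principle, $u>0$ in $E\cap O$.

Take a ball $B_r\subset O\cap\{|x_n|<H\}$, and let $(v,F)$ be a competitor for $(u,E)$ in $B_r$. Then $F\in\mathcal A_H$, and $v^+$ is admissible for $\mathcal D(F)$. The energy of $v^+$ is at most that of $v$. Hence $(u,E)$ is a minimizing pair in $B_r$, and the rescaling \eqref{scaling} takes it to $B_1$.
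\end{proof}

\begin{proof}[Proof of Theorem~\ref{FAIL}]
We may assume that $(2s-1)^+<a<s$. For $\theta\in(0,1/2)$ and $y:=\sqrt n\,x_n/|x|$, set
$$V_0:=|x_n|^a-\theta\,\big(|x|/\sqrt n\big)^a(1+y^2).$$
We have $1+y^2=2+(y^2-1)$, and $y^2-1$ is a spherical harmonic of degree two. In \eqref{mult}, the ratios $|\mu_0|/n^s$ and $\mu_2/n^s$ lie between positive constants that depend only on $s$ and $a$. Hence, for $x_n\ne0$,
$$(-\Delta)^sV_0\le\big(|x|/\sqrt n\big)^{a-2s}\Big(-c_1|y|^{a-2s}+\theta\Big(C_1-\frac{y^2}{C_1}\Big)\Big),$$
with $c_1,C_1>0$ depending only on $s$ and $a$. The right-hand side is negative for $|y|\ge C_1$. It is also negative for $|y|\le C_1$ once we fix $\theta=\theta(s,a)$ small.

So $V:=V_0^+$ is homogeneous of degree $a$ and $s$-subharmonic in the cone $U:=\{V>0\}$. This cone is nonempty, since it contains $\{y=1\}$. On $\overline U$ we have
$$|x_n|\ge\theta^{1/a}\,\frac{|x|}{\sqrt n}\ge\frac{\theta^{1/a}}2\sqrt t.$$

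Take the pair given by Theorem~\ref{PINCH} with $\omega:=\theta^{1/a}/10$, which does not depend on $n$. Then $(\overline U\setminus\{0\})\cap B_1$ lies in the interior of $E$, where $u$ is positive and $s$-harmonic.

Fix a ball $B'\Subset U\cap(B_{3/4}\setminus B_{1/2})$. For large $M$, the function $W:=V\chi_{B_{1/2}}+M\chi_{B'}$ is $s$-subharmonic in $U\cap B_{1/4}$. Since $u$ has a positive minimum on $\overline U\cap(\overline{B_{3/4}}\setminus B_{1/4})$, we have $W\le Cu$ outside $U\cap B_{1/4}$. The maximum principle gives $u\ge V/C$ in $B_{1/4}$, and so $\sup_{B_r}u\ge cr^a$.

Finally, $u$ vanishes on $E^c$, which has positive measure in every ball $B_r$.
\end{proof}

\end{document}
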